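\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\und}[1]{\underline{#1}}
\newcommand{\grp}[1]{\langle #1\rangle}

\begin{document}

\title[The Schur--Wielandt theorems for central S-rings]{A short proof of the Schur--Wielandt theorems for central S-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Muzychuk and Ponomarenko extended the Schur theorem on multipliers and the Wielandt theorem on primitive S-rings to central S-rings over nonabelian groups. We derive both results from one elementary congruence. Our proof of the Wielandt theorem needs neither the Schur--Zassenhaus theorem nor the theorem on a separating subgroup. It also gives more: the cyclic Sylow $p$-subgroup need not be normal, provided that its subgroup of order $p$ is.
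\end{abstract}

\maketitle

\section{Introduction}

An \emph{S-ring} over a finite group $G$ is a subring of $\mZ G$ spanned by the sums over the classes of a suitable partition of $G$; these classes are its \emph{basic sets} (see Section~\ref{prelim}). Schur~\cite{S} and Wielandt~\cite{Wie} used such rings to study permutation groups with a regular subgroup. An S-ring is \emph{central} if it lies in the center $\cZ(\mZ G)$ of the group ring. By~\cite{He}, the central S-rings correspond to the supercharacter theories of Diaconis and Isaacs~\cite{DI}.

In~\cite{CMP}, Chen, Muzychuk and Ponomarenko carried two classical theorems over from abelian groups to central S-rings. The purpose of this note is to prove their theorems by shorter and more elementary arguments. The first is the Schur theorem on multipliers. For an integer $m$ coprime to $|G|$, let $\sigma_m$ denote the permutation $x\mapsto x^m$ of $G$ and also its linear extension to $\mZ G$.

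\begin{theorem}[{\cite[Theorem~1.2]{CMP}}]\label{schur}
If $\cA$ is a central S-ring over $G$ and $m$ is coprime to $|G|$, then $\sigma_m$ permutes the basic sets of $\cA$ and restricts to a ring automorphism of $\cA$.
\end{theorem}

The second is a central version of Wielandt's theorem \cite[Theorem~25.4]{Wie}. It is the deeper of the two, and it is where the main simplification is made.

\begin{theorem}[{\cite[Theorem~1.3]{CMP}}]\label{wielandt}
Let $G$ be a group of composite order whose Sylow $p$-subgroup is normal and cyclic for some prime divisor $p$ of $|G|$. Then every primitive central S-ring over $G$ is trivial.
\end{theorem}

The subgroup of order $p$ in a normal cyclic Sylow $p$-subgroup is normal in $G$. Hence Theorem~\ref{wielandt} is contained in the following statement, which is the one we prove.

\begin{theorem}\label{main}
Let $G$ be a group of composite order that has a cyclic Sylow $p$-subgroup and a normal subgroup $H$ of order $p$. Then every primitive central S-ring over $G$ is trivial.
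\end{theorem}

The only earlier proof of Theorem~\ref{wielandt} known to us is that in~\cite{CMP}. It decomposes $G$ and the centralizer of the Sylow subgroup, computes the $p$th power of each class sum modulo $p$ by means of this decomposition, and then invokes the theorem on a separating subgroup of Evdokimov and Ponomarenko \cite[Theorem~3.1]{EP}. We keep the general plan, which goes back to Schur and Wielandt: take $p$th powers to show that outside $H$ every basic set is a union of $H$-cosets, and conclude that the S-ring is trivial. Both halves, however, become shorter.

In the first half, the class-by-class computation is replaced by a congruence valid in every finite group (Lemma~\ref{cong}). After that, one needs to know only that the $p$th powers are supported, modulo $p$, in some proper subgroup (Lemma~\ref{support}). In the second half, a single structure constant involving two \emph{different} basic sets suffices (Lemma~\ref{cosets}). That lemma can also be deduced from the theorem on a separating subgroup, whose proof is a considerably longer analysis of the product of a basic set with its own inverse. The only group-theoretic tools we use are Sylow's theorems and the existence of the transfer homomorphism.

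Several ingredients are known. Lemma~\ref{cong} comes from applying McKay's proof of Cauchy's theorem~\cite{McK} to a translate of a normal set. Cyclic shifts are applied to conjugacy classes in \cite[Lemma~3.1]{CMP}, and such congruences are familiar from the study of the $p$-power map on modular group algebras~\cite{K}. For abelian groups, the lemma is the computation behind \cite[Theorem~23.9]{Wie}. The first case of Lemma~\ref{support} adapts an observation from \cite[Lemmas~4.1 and~4.2]{CMP}.

For Theorem~\ref{schur} the gain is more modest, because short proofs by character theory exist; see \cite[Theorem~2.2]{DI} for the first assertion and \cite[Section~3]{CMP} for the second. Our proof follows the reduction modulo a large prime in~\cite{CMP}, but rests on Lemma~\ref{cong} and uses neither characters nor Dirichlet's theorem.

Section~\ref{prelim} contains the definitions and the congruence. Theorems~\ref{schur} and~\ref{main} are proved in Sections~\ref{mult} and~\ref{proofmain}, which are independent of each other. Section~\ref{bgroups} deals with generalized B-groups.

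\medskip
\noindent{\bf Notation.}

All groups are finite, and $e$ denotes the identity element.

For $X\subseteq G$, we put $\und X=\sum_{x\in X}x\in\mZ G$ and $X^{-1}=\{x^{-1}: x\in X\}$.

A subset $X$ of $G$ is \emph{normal} if it is a union of conjugacy classes, that is, if $\und X\in\cZ(\mZ G)$.

The coefficient of $g\in G$ in $\xi\in\mZ G$ is denoted by $[g]\,\xi$. Congruences in $\mZ G$ are understood coefficientwise.

\section{Preliminaries}\label{prelim}

Let $\cS$ be a partition of $G$ such that $\{e\}\in\cS$ and $X^{-1}\in\cS$ for all $X\in\cS$. If the $\mZ$-span $\cA$ of the elements $\und X$, $X\in\cS$, is closed under multiplication, then $\cA$ is an \emph{S-ring} with \emph{basic sets} $X\in\cS$. A union of basic sets is an \emph{$\cA$-set}. The S-ring is \emph{trivial} if it has at most two basic sets, and \emph{primitive} if no subgroup other than $\{e\}$ and $G$ is an $\cA$-set.

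For $\xi\in\cA$, the function $g\mapsto[g]\,\xi$ is constant on each basic set. Therefore any condition on the value of $[g]\,\xi$ defines an $\cA$-set. The following consequences are standard; see \cite[Section~23]{Wie}.

\begin{lemma}\label{prim}
Let $\cA$ be a primitive S-ring over a group $G\ne\{e\}$.
\begin{enumerate}
\item An $\cA$-set lying in a proper subgroup of $G$ is contained in $\{e\}$.
\item If $X$ is a basic set and $Xg=X$, then $g=e$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ is an $\cA$-set, then so is the subgroup $\grp X$, since it is the support of $(e+\und X)^{|G|}$. This gives~(1). If $X$ is a basic set, then the subgroup $\{g: Xg=X\}$ is proper. It is an $\cA$-set, since it consists of the elements with coefficient $|X|$ in $\und{X^{-1}}\,\und X$. This gives~(2).
\end{proof}

Both main theorems rest on the next lemma.

\begin{lemma}\label{cong}
Let $p$ be a prime, $E=\{g\in G: g^p=e\}$, and $X$ a normal subset of~$G$. Then
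$$
[y^p]\,\und X^{\,p}\equiv |X\cap Ey|\pmod p\qquad\text{for all } y\in G.
$$
\end{lemma}

\begin{proof}
Put $T=Xy^{-1}$. Since $\und X$ commutes with $y$, we have $\und T^{\,p}=\und X^{\,p}y^{-p}$. So the left-hand side equals $[e]\,\und T^{\,p}$, the number of tuples $(t_1,\ldots,t_p)$ of elements of $T$ with $t_1\cdots t_p=e$. The cyclic shift permutes these tuples in orbits of size $1$ or $p$. The fixed tuples are the constant ones, and there are $|T\cap E|=|X\cap Ey|$ of them.
\end{proof}

\section{The Schur theorem on multipliers}\label{mult}

\begin{proof}[Proof of Theorem~\ref{schur}]
Put $n=|G|$. The map $\sigma_m$ depends only on $m$ modulo $n$. So we may take $m>0$ and then replace $m$ by $m+nq$, where $q$ is the product of the primes $\le n$ that do not divide $m$. The new number has no prime divisor $\le n$. Since $\sigma_{ab}=\sigma_a\sigma_b$, it suffices to consider a prime $m=p>n$.

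In this case $E=\{e\}$ and every element of $G$ is a $p$th power. Thus Lemma~\ref{cong} says that
$$
\sigma_p(\und X)\equiv\und X^{\,p}\pmod p
$$
for each basic set $X$. In particular, $\sigma_p(X)=\{g: [g]\,\und X^{\,p}\equiv1\pmod p\}$ is an $\cA$-set. The sets $\sigma_p(X)$ partition $G$ into as many nonempty $\cA$-sets as there are basic sets, so they are the basic sets.

The ring $\cA$ is commutative, so the map $\xi\mapsto\xi^p$ is linear modulo $p$ on it. Hence $\sigma_p(\xi)\equiv\xi^p\pmod p$ for all $\xi\in\cA$. For basic sets $X$ and $Y$, this yields
$$
\sigma_p(\und X\,\und Y)\equiv\und X^{\,p}\,\und Y^{\,p}\equiv\sigma_p(\und X)\,\sigma_p(\und Y)\pmod p.
$$
All coefficients of the first and last expressions lie between $0$ and $n<p$, so these two expressions are equal.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

We need two lemmas. The first concerns only the group.

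\begin{lemma}\label{support}
Suppose that $G$ has a cyclic Sylow $p$-subgroup $P$ and a normal subgroup $H$ of order $p$. Then there is a proper subgroup $M$ of $G$ such that $[g]\,\und X^{\,p}\equiv0\pmod p$ for all normal sets $X$ and all $g\notin M$.
\end{lemma}

\begin{proof}
The $p$th power map is additive modulo $p$ on $\cZ(\mZ G)$, so it is enough to find $M$ that works for every conjugacy class $X$.

Suppose first that $H$ is not central, and take the normal subgroup $M=C_G(H)$. If $X\subseteq M$, the claim is clear. Otherwise, no $x\in X$ centralizes $H$. The conjugates $h^{-1}xh$, $h\in H$, are then $p$ distinct elements of $Hx$, so $Hx\subseteq X$. Thus $\und X=\und H\,\xi$ for some $\xi\in\mZ G$. As $\und H$ is central and $\und H^{\,2}=p\und H$, we get $\und X^{\,p}\equiv0\pmod p$.

Now suppose that $H$ is central. Since $P$ is abelian, the transfer is a homomorphism $G\to P$, and it takes each element $h$ of $P$ that is central in $G$ to $h^{|G:P|}$ (see \cite[Chapter~5]{I}). It is therefore nontrivial on $H\le P$. So $G$ has a nontrivial cyclic $p$-group as a quotient, and hence has a normal subgroup $M$ of index $p$. The class $X$ lies in a single coset of $M$, so any product of $p$ of its elements lies in $M$.
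\end{proof}

The second lemma holds for arbitrary S-rings.

\begin{lemma}\label{cosets}
Let $\cA$ be a primitive S-ring over $G$, and let $H$ be a nontrivial proper normal subgroup of $G$. If $X\setminus H$ is a union of $H$-cosets for every basic set~$X$, then $\cA$ is trivial.
\end{lemma}

\begin{proof}
Suppose that $X$ and $Y$ are distinct basic sets other than $\{e\}$, and put $B=Y\cap H$. We claim that $xB\subseteq X$ for all $x\in X$.

For $x\in X\setminus H$ this is clear, because $xH\subseteq X$. At least one such $x$ exists by Lemma~\ref{prim}(1). Consequently the number
$$
|X\cap xY|=[x]\,\bigl(\und X\,\und{Y^{-1}}\bigr),
$$
which is the same for all $x\in X$, is at least $|B|$. Now let $x\in X\cap H$. Then $x(Y\setminus H)=Y\setminus H$ is disjoint from $X$. Hence $|X\cap xB|=|X\cap xY|\ge|B|$, and the claim follows.

Thus $Xb=X$ for all $b\in B$. Since $e\notin B$, Lemma~\ref{prim}(2) shows that $B$ is empty. But then $YH=Y$, which contradicts the same lemma.
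\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The subgroup $H$ is proper because $|G|$ is composite. It lies in every Sylow $p$-subgroup, and these are cyclic, so $H=\{g\in G: g^p=e\}$.

Let $X$ be a basic set of a primitive central S-ring $\cA$ over $G$. The elements whose coefficient in $\und X^{\,p}$ is not divisible by $p$ form an $\cA$-set. By Lemma~\ref{support}, this set lies in a proper subgroup, so it is contained in $\{e\}$ by Lemma~\ref{prim}(1). If $y\notin H$, then $y^p\ne e$, and Lemma~\ref{cong} gives
$$
|X\cap Hy|\equiv[y^p]\,\und X^{\,p}\equiv0\pmod p.
$$
Since $|Hy|=p$, the coset $Hy$ is either contained in $X$ or disjoint from it. By Lemma~\ref{cosets}, the S-ring $\cA$ is trivial.
\end{proof}

\section{Generalized B-groups}\label{bgroups}

In the terminology of~\cite{CMP}, a group $G$ is a \emph{generalized B-group} if every primitive central S-ring over it is either trivial or equal to $\cZ(\mZ G)$. All groups in Theorem~\ref{main} have this property.

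\subsection{Camina groups}
Call $G$ a \emph{Camina group} if it has a nontrivial proper normal subgroup $H$ such that every conjugacy class outside $H$ is a union of $H$-cosets. The following result was deduced in~\cite{CMP} from the theorem on a separating subgroup.

\begin{corollary}[{\cite[Theorem~1.5]{CMP}}]
Every primitive central S-ring over a Camina group is trivial. In particular, Camina groups are generalized B-groups.
\end{corollary}

\begin{proof}
The basic sets are unions of conjugacy classes, so Lemma~\ref{cosets} applies.
\end{proof}

\subsection{The hypothesis of Theorem~\ref{main}}
Let $G=Q_8\rtimes\mZ_9$, where a generator of $\mZ_9$ acts on the quaternion group as an automorphism of order $3$. The Sylow $2$-subgroup is not cyclic and the Sylow $3$-subgroups are not normal, so Theorem~\ref{wielandt} does not apply. However, the subgroup of order $3$ in $\mZ_9$ is central in $G$, so Theorem~\ref{main} does.

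The assumption that there is a normal subgroup of order $p$ cannot be omitted. Indeed, $A_5$ has a cyclic Sylow $5$-subgroup, while the central S-ring $\cZ(\mZ A_5)$ is nontrivial and, since $A_5$ is simple, primitive.

\end{document}
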